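# Large-data relaxation of the Fokker–Planck–Motsch–Tadmor model under strong or weak coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fokker–Planck–Motsch–Tadmor (FPMT) model describes noisy agents that align with a normalized average of nearby velocities. It does not conserve momentum, and its entropy production has no sign. We prove that on the torus every solution with a finite first velocity moment converges exponentially to a uniform Maxwellian, in three regimes whose thresholds do not depend on the initial datum. The first is strong coupling, or small noise, for positive and positive-definite Lipschitz kernels. The second is weak coupling, or large noise, for all positive Lipschitz kernels. The third allows every coupling and every noise, for kernels with $\max\phi<(3+2\sqrt2)\min\phi$. The proof splits the velocity into a damped initial tail, a Gaussian part and a bounded remainder, and contracts the remainder through the common mass of the normalized kernels. Under strong coupling, a new Lyapunov functional then replaces the missing H-theorem. For general kernels, a bounded intermediate range of parameters remains open.

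## 1. Introduction

A noisy swarm is said to *relax* if its positions become uniformly distributed and its velocities become Gaussian around a common value. For the Cucker–Smale (CS) model [3] with diffusion, relaxation was first proved near equilibrium [4]. Shvydkoy [11, 12] later proved it for large data, for the CS model and other conservative alignment rules. This paper concerns the normalized rule of Motsch and Tadmor (MT) [10], which is not conservative.

Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, let $\phi$ be a communication kernel on $\mathbb T^d$, and let $\kappa,\sigma>0$. The noisy MT system is
$$
dx_i=v_i\,dt,\qquad dv_i=\kappa\Big(\frac{\sum_j\phi(x_i-x_j)v_j}{\sum_j\phi(x_i-x_j)}-v_i\Big)dt+\sqrt{2\sigma}\,dB_i .
$$
Its mean-field equation is the FPMT model
$$
\begin{cases}
\partial_t\mu_t+v\cdot\nabla_x\mu_t=\kappa\nabla_v\cdot\big((v-\bar v_{\mu_t})\mu_t\big)+\sigma\Delta_v\mu_t,\\[4pt]
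\displaystyle \bar v_\mu(x):=\frac{\int\phi(x-x_\star)v_\star\,\mu(dx_\star,dv_\star)}{\int\phi(x-x_\star)\,\mu(dx_\star,dv_\star)} .
\end{cases}\tag{1.1}
$$
If $\rho$ and $u$ are the macroscopic density and velocity, then $\bar v_\mu=Tu$, where
$$
Tu:=\frac{\phi*(\rho u)}{\phi*\rho}.\tag{1.2}
$$
Up to a constant factor, the entropy production is a Fisher information that dominates $\int\rho|u|^2$, minus the term $\int\rho\,u\cdot Tu$. The operator $T$ need not contract $L^2(\rho)$, so the entropy gives neither a bound nor a direction to the evolution. To our knowledge, relaxation for (1.1) has been proved only near equilibrium. This leads to two questions.

- **(Q1)** Do all solutions enter a bounded regime that is independent of the initial datum?
- **(Q2)** Do all solutions then converge to a Maxwellian?

For (Q1), we use the idea that Ha and Wang [5] introduced for the noiseless kinetic MT model. They separate the damped, unbounded initial velocity from a bounded remainder. The remainder is contracted because all normalized kernels share a common mass. With noise, and after scaling, the decomposition becomes
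$$
V_t=m_0+\underbrace{e^{-t}q_0}_{\text{initial tail}}+\underbrace{Z_t}_{\text{Gaussian part}}+\underbrace{U_t}_{\text{bounded remainder}} .
$$
The Gaussian part does not decay, but its normalized average is bounded. This answers (Q1) for all parameters and all positive Lipschitz kernels (Proposition 3.1).

For (Q2), the main new ingredient is the functional
$$
\mathcal E=\frac12\int(\rho-1)\,\phi*(\rho-1)\,dx+\frac12\int j\cdot\phi*j\,dx,\qquad j=\rho u .
$$
If $\phi$ is positive definite, alignment dissipates $\mathcal E$, and this dissipation controls the uncontrolled term in the entropy balance. Transport produces one error term, which the answer to (Q1) makes small under strong coupling. The entropy plus a multiple of $\mathcal E$ is then a Lyapunov functional (Theorem 3.1). Weak coupling and kernels of moderate contrast are treated by separate arguments (Theorem 3.2).

Section 2 fixes the setting and recalls earlier work, and Section 3 states the results. Section 4 answers (Q1). Section 5 reduces (Q2) to one integral estimate, which is proved in Section 6. Section 7 lists what remains open.

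## 2. Preliminaries

### 2.1. Weak solutions and stochastic characteristics

Measuring time in units of $1/\kappa$ and velocity in units of $\sqrt{\sigma/\kappa}$ turns (1.1) into
$$
\partial_t\mu_t+\varepsilon v\cdot\nabla_x\mu_t=\nabla_v\cdot\big((v-\bar v_{\mu_t})\mu_t\big)+\Delta_v\mu_t,\qquad \varepsilon:=\sigma^{1/2}\kappa^{-3/2}.\tag{2.1}
$$
We work with (2.1) from now on. Its characteristics solve
$$
dX_t=\varepsilon V_t\,dt,\qquad dV_t=\big(\bar v_{\mu_t}(X_t)-V_t\big)dt+\sqrt2\,dB_t,\tag{2.2}
$$
where the Brownian motion $B$ is independent of $(X_0,V_0)$.

**Definition 2.1.** A curve $(\mu_t)_{t\ge0}$ is a *Lagrangian weak solution* if $\mu_t$ is the law of a solution $(X_t,V_t)$ of (2.2) and $\mathbb E|V_t|$ is locally bounded in time.

Such a curve solves (2.1) in the sense of distributions. Conversely, by the superposition principle [14], every narrowly continuous distributional solution in probability measures with locally bounded first moment is Lagrangian.

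We write
$$
\mathcal M_a(dx,dv):=(2\pi)^{-d/2}e^{-|v-a|^2/2}dx\,dv,\qquad \mathcal M:=\mathcal M_0 .
$$
The norm of $L^2(\mathcal M)$ is $\|\cdot\|$. For signed measures, $\|\nu\|_*:=\int(1+|v|)\,d|\nu|$. For a field $b$ on $\mathbb T^d$, $\operatorname{osc}b:=\sup_{x,x'}|b(x)-b(x')|$.

### 2.2. Previous results

Karper, Mellet and Trivisa [8] constructed weak solutions for kinetic flocking models with MT alignment. Choi [2] proved relaxation near a Maxwellian for the purely local alignment rule. In Shvydkoy's framework [11, 12], the large-data theorems concern conservative rules, and the MT rule is treated near equilibrium. For $\sigma=0$, recent work covers noncompact data [5], rough kernels [13] and uniform-in-time propagation of chaos [9]. These papers rely on contraction of the velocities to a point, which noise prevents.

We will use one classical fact about the linear equation. Let $S^0_t$ be the contraction semigroup on $L^2(\mathcal M)$ generated by $\Delta_v-v\cdot\nabla_v-\varepsilon v\cdot\nabla_x$.

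**Proposition 2.1** (Hypocoercivity [1, 15]). *There is $T_*=T_*(d,\varepsilon)$ such that $\|S^0_{T_*}h-1\|\le\frac12\|h-1\|$ for all $h\in L^2(\mathcal M)$ with $\int h\,d\mathcal M=1$.*

## 3. Description of main results

### 3.1. Communication kernels

Throughout, $\phi$ is positive and Lipschitz. Multiplying $\phi$ by a constant does not change the model, so we normalize
$$
\min\phi=1,\qquad \Lambda:=\max\phi,\qquad L:=\operatorname{Lip}\phi,\qquad R:=\sqrt d+3\Lambda^{3/2}.
$$
We call $\phi$ *positive definite* if all its Fourier coefficients are nonnegative. Such a kernel is even. The same Bochner condition is used for the CS model in [11].

**Remark 3.1.** Periodized Gaussians are positive definite. So are $(1+r^2)^{-\gamma/2}$ and $(1+r)^{-\gamma}$ for every $\gamma>0$, where $r$ is the chordal distance on $\mathbb T^d\subset\mathbb R^{2d}$. Indeed, both profiles are mixtures of Gaussians in $r$.

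### 3.2. Global well-posedness and uniform bounds

For a probability measure $\mu_0$ with a finite first velocity moment, set
$$
m_0:=\int v\,d\mu_0,\qquad Q_0:=\int|v-m_0|\,d\mu_0,\qquad t_0:=2\Lambda\log(1+4\Lambda^2Q_0).
$$

**Proposition 3.1.** *For every $\varepsilon>0$ and every such $\mu_0$, equation (2.1) has a unique global Lagrangian weak solution. It satisfies*
$$
\operatorname{osc}\bar v_{\mu_t}\le3\Lambda^{3/2},\qquad \mathbb E|V_t-\mathbb EV_t|\le R,\qquad t\ge t_0.\tag{3.1}
$$

### 3.3. Relaxation

**Definition 3.1.** Equation (2.1) *relaxes unconditionally* if there are $C,\lambda>0$, depending only on $d,\phi,\varepsilon$, with the following property. For every $\mu_0$ with a finite first velocity moment, there is $v_\infty\in\mathbb R^d$ such that
$$
\int(1+|v-v_\infty|)\,d|\mu_t-\mathcal M_{v_\infty}|\le Ce^{-\lambda(t-t_0)},\qquad t\ge t_0 .
$$

**Theorem 3.1** (Strong coupling). *Suppose that $\phi$ is positive definite and*
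$$
\varepsilon L\Lambda R<1,\qquad\text{that is,}\qquad \kappa^3>\sigma(L\Lambda R)^2 .
$$
*Then (2.1) relaxes unconditionally.*

*Outline of the proof.* The details are in Sections 5 and 6.1.

- **Step A** (Moving frame). We remove the spatially constant part of the alignment field. By (3.1), what remains is bounded independently of $\mu_0$ and $\varepsilon$.
- **Step B** (Loss of memory). Up to an exponentially small error, the solution equals a regular solution driven by the same field (Lemmas 5.1 and 5.2).
- **Step C** (Lyapunov functional). Up to the same error, the entropy plus $\frac\Lambda2\mathcal E$ decreases along the regular solution (Lemma 6.1).
- **Step D** (Rate). The dissipation estimate and Proposition 2.1 give exponential decay (Lemma 5.3).

**Theorem 3.2** (Weak coupling or moderate contrast). *There is a constant $C_d$, depending only on $d$, such that (2.1) relaxes unconditionally in each of the following cases:*

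1. $\varepsilon\ge C_d(\Lambda R)^3$;
2. $\Lambda<3+2\sqrt2$, *with $\varepsilon>0$ arbitrary.*

In one dimension, the simplest obstruction to relaxation is excluded for all parameters.

**Proposition 3.2.** *Let $d=1$ and $\varepsilon>0$. Every stationary or traveling-wave solution of (2.1) is a Maxwellian $\mathcal M_a$.*

**Remark 3.2.**

1. The data may be singular, may contain vacuum, and may have infinite energy and entropy. No threshold depends on them.
2. For a positive-definite kernel, the two theorems cover all values of $\sigma/\kappa^3$ outside a compact subinterval of $(0,\infty)$.
3. Consider the classical kernel $(1+|x|^2)^{-\gamma/2}$ on $(\mathbb R/2\pi\mathbb Z)^d$, with geodesic distance, $0\le\gamma\le1$ and $d\le3$. Here $\Lambda\le\sqrt{1+3\pi^2}<3+2\sqrt2$. After rescaling space, Theorem 3.2 gives relaxation for all $\kappa$ and $\sigma$.

## 4. Lagrangian weak solutions

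In this section we prove Proposition 3.1, following the scheme of [5]. Suppose that (2.2) is solved with a bounded field $b(t,x)$, Lipschitz in $x$, in place of $\bar v_{\mu_t}$. Variation of constants gives
$$
V_t=m_0+e^{-t}q_0+Z_t+U_t,\tag{4.1}
$$
where
$$
q_0:=V_0-m_0,\qquad Z_t:=\sqrt2\int_0^te^{-(t-s)}dB_s,\qquad U_t:=\int_0^te^{-(t-s)}\big(b(s,X_s)-m_0\big)ds .
$$
The components of $Z_t$ are independent centered Gaussians of variance at most $1$.

### 4.1. Existence and uniqueness

If $\int|v|\,d\nu\le n$, then
$$
\|\bar v_\nu\|_\infty\le\Lambda n,\qquad \operatorname{Lip}\bar v_\nu\le2\Lambda Ln.\tag{4.2}
$$
Fix $\tau>0$ and put $n(t):=(\mathbb E|V_0|+\sqrt d)e^{\Lambda t}$. Let $\mathcal K$ be the set of continuous fields on $[0,\tau]\times\mathbb T^d$ that satisfy the bounds (4.2) with $n=n(t)$ at each time. It is complete in the supremum norm.

For $b\in\mathcal K$, define $\Phi b(t):=\bar v_{\operatorname{law}(X_t,V_t)}$. This field is continuous by dominated convergence. Since
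$$
\mathbb E|V_t|\le n(0)+\int_0^t\|b(s)\|_\infty ds\le n(t),
$$
the map $\Phi$ sends $\mathcal K$ into itself.

When two fields $b,\tilde b\in\mathcal K$ are compared, the unbounded terms in (4.1) cancel. Grönwall's lemma gives, almost surely,
$$
|X_t-\tilde X_t|+|V_t-\tilde V_t|\le C_\tau\int_0^t\|b(s)-\tilde b(s)\|_\infty ds .
$$
The denominator of $\bar v$ is at least $1$, $\phi$ is bounded and Lipschitz, and $\mathbb E|V_t|\le n(\tau)$. Hence $\|\Phi b(t)-\Phi\tilde b(t)\|_\infty$ satisfies the same bound with a larger constant. An iterate of $\Phi$ is therefore a contraction. By (4.2) and Grönwall's lemma, the field of any solution belongs to $\mathcal K$. This proves existence and uniqueness.

### 4.2. Common mass and the uniform bounds

Fix $t$ and set $k_x:=\phi(x-X_t)/\mathbb E\phi(x-X_t)$. Then
$$
\bar v_{\mu_t}(x)=\mathbb E[k_xV_t],\qquad \mathbb Ek_x=1,\qquad \Lambda^{-1}\le k_x\le\Lambda .
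$$
Define
$$
\omega(t):=\operatorname{osc}\bar v_{\mu_t},\qquad y(t):=\int_0^te^{-(t-s)}\omega(s)\,ds .
$$
The essential range of $U_t$ has diameter at most $y(t)$. All the densities $k_x$ have the common part $\Lambda^{-1}$, and what is left of each is nonnegative with mass $1-\Lambda^{-1}$. Thus
$$
\big|\mathbb E[k_xU_t]-\mathbb E[k_{x'}U_t]\big|\le(1-\Lambda^{-1})\,y(t).
$$
For the two unbounded terms, we have
$$
|\mathbb E[k_xq_0]|\le\Lambda Q_0,\qquad |\mathbb E[k_xZ_t]|\le(\mathbb Ek_x^2)^{1/2}\le\Lambda^{1/2}.
$$
Consequently,
$$
\omega\le(1-\Lambda^{-1})y+2\Lambda^{1/2}+2\Lambda Q_0e^{-t}.\tag{4.3}
$$
Insert this in $y'=\omega-y$ and use $te^{-t/\Lambda}\le\Lambda e^{-t/(2\Lambda)}$. We obtain
$$
y(t)\le2\Lambda^{3/2}+2\Lambda^2Q_0e^{-t/(2\Lambda)} .
$$
By (4.3), $\omega$ satisfies the same bound. For $t\ge t_0$, both functions are at most $2\Lambda^{3/2}+\frac12$, and $e^{-t}Q_0\le\frac14$. Finally, (4.1) gives
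$$
\mathbb E|V_t-\mathbb EV_t|\le e^{-t}Q_0+\sqrt d+y(t)\le R .
$$
This proves (3.1). ∎

## 5. Reduction to a dissipation estimate

We now move the origin of time to $t_0$, so that (3.1) holds for all $t\ge0$. Constants depend only on $d,\phi,\varepsilon$ unless stated otherwise.

### 5.1. Moving frames

To a probability measure $\nu$ with spatial marginal $\rho$, we associate one of the following probability measures on $\mathbb T^d$:
$$
\text{frame I: }\ p_\nu:=\frac{(\phi*\rho)\,\rho}{\int(\phi*\rho)\,d\rho},\qquad\qquad\text{frame II: }\ p_\nu:=\rho .
$$
In either case, set $\mathcal B[\nu]:=\bar v_\nu-\int\bar v_\nu\,dp_\nu$. Define $m$, $Y$ and $W$ by
$$
m'=-m+\int\bar v_{\mu_t}dp_{\mu_t},\quad m(0)=\mathbb EV_0,\qquad Y_t:=X_t-\varepsilon\int_0^tm\,ds,\qquad W_t:=V_t-m(t).
$$
Let $g_t$ be the law of $(Y_t,W_t)$, and put $\beta_t:=\mathcal B[g_t]$. Then $m'=\int\bar v_{g_t}dp_{g_t}$ and
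$$
dY_t=\varepsilon W_t\,dt,\qquad dW_t=\big(\beta_t(Y_t)-W_t\big)dt+\sqrt2\,dB_t.\tag{5.1}
$$
By (3.1) and variation of constants,
$$
\|\beta_t\|_\infty\le3\Lambda^{3/2},\qquad \mathbb E|W_t|\le2R.\tag{5.2}
$$
In frame II we also have $\mathbb EW_t=0$.

### 5.2. The linear evolution

Regard $\beta$ as given, and let $S_{s,t}$ be the evolution of measures under the linear system (5.1). The next proof is the argument of Hairer and Mattingly [6].

**Lemma 5.1** (Loss of memory). *There are $C,\lambda_0>0$ such that, for all probability measures $\nu,\nu'$,*
$$
\|S_{0,t}(\nu-\nu')\|_*\le Ce^{-\lambda_0t}\|\nu-\nu'\|_* .
$$

*Proof.* Let $P(z,\cdot):=S_{s,s+1}\delta_z$ for $z=(y,w)$, and let $P^0$ be the same kernel with $\beta=0$. By (5.1), the first velocity moment of $P(z,\cdot)$ is at most $|w|/e+R$.

The kernel $P^0$ has a continuous positive density. Hence $P^0(z,\cdot)\ge c\,\nu_0$ for $|w|\le8R$, with a fixed probability measure $\nu_0$. Girsanov's theorem and the Cauchy–Schwarz inequality give $P^0(z,E)^2\le e^{R^2/2}P(z,E)$ for every Borel set $E$. Either $E$ or its complement has $\nu_0$-measure at least $\frac12$. Thus there is $\alpha\in(0,1)$, independent of $s$, such that
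$$
\int d|P(z,\cdot)-P(z',\cdot)|\le2-\alpha\qquad\text{for }|w|,|w'|\le8R .
$$

Put $\delta:=\alpha/(4R)$, $\|\nu\|_\delta:=\int(1+\delta|w|)\,d|\nu|$ and $N:=|w|+|w'|$. Then
$$
\|P(z,\cdot)-P(z',\cdot)\|_\delta\le
\begin{cases}2+\frac23\delta N,&N\ge8R,\\[2pt] 2-\frac\alpha2+\frac1e\delta N,&N<8R.\end{cases}
$$
In both cases the right-hand side is at most $\vartheta(2+\delta N)$, for some fixed $\vartheta<1$. Integrate this against the product of the positive and negative parts of a measure of total mass zero. It follows that $S_{s,s+1}$ contracts $\|\cdot\|_\delta$ by the factor $\vartheta$ on such measures. Iteration, together with $\|S_{s,t}\nu\|_*\le(1+R)\|\nu\|_*$, proves the lemma. ∎

We define the *regular part* of the solution by $F_t:=S_{0,t}\mathcal M$, and write $F_t=h_t\mathcal M$. From now on, $\rho$, $j=\rho u$ and $T$ refer to $F_t$. Identifying $F_t$ with its density, set
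$$
\Pi:=\int(w\otimes w-\mathrm{Id})F_t\,dw,\qquad H:=\int h\log h\,d\mathcal M,\qquad I:=\int\frac{|\nabla_wh|^2}{h}\,d\mathcal M .
$$

**Lemma 5.2.** *The density $h_t$ is locally bounded in time with values in $L^2(\mathcal M)$. For $0\le s\le t$,*
$$
\|h_t-S^0_{t-s}h_s\|^2\le\frac12\exp\Big(\frac12\int_0^t\|\beta\|_\infty^2\Big)\int_s^t\|\beta\|^2_\infty,\tag{5.3}
$$
$$
H(t)+\int_s^tI\le H(s)+\int_s^t\!\!\int\beta\cdot j\,dy.\tag{5.4}
$$
*Moreover, for every matrix field $G(y)$ with operator norm at most $1$,*
$$
\|j\|_{L^1}^2\le\int\rho|u|^2dy\le I,\qquad \Big|\int G:\Pi\,dy\Big|\le R\sqrt I.\tag{5.5}
$$

*Proof.* First let $\beta$ be smooth in $y$. Then $h_0=1$ and
$$
\partial_th+\varepsilon w\cdot\nabla_yh=\Delta_wh-(w+\beta)\cdot\nabla_wh+(\beta\cdot w)h .
$$
By the Feynman–Kac formula, $h$, $1/h$ and the derivatives of $h$ in $(y,w)$ are $O(e^{C|w|})$ on bounded time intervals. This justifies the integrations by parts below.

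Testing with $h$ gives
$$
\tfrac12\tfrac d{dt}\|h\|^2=-\|\nabla_wh\|^2+\int h\,\beta\cdot\nabla_wh\,d\mathcal M\le\tfrac14\|\beta\|^2_\infty\|h\|^2 ,
$$
so $\|h_t\|^2\le\exp(\frac12\int_0^t\|\beta\|^2_\infty)$. The same computation for the difference gives
$$
\tfrac d{dt}\|h_t-S^0_{t-s}h_s\|^2\le\tfrac12\|\beta\|_\infty^2\|h_t\|^2 ,
$$
and (5.3) follows. Testing with $\log h$ gives (5.4), with equality.

For general $\beta$, mollify in $y$. By Girsanov's theorem the corresponding densities converge in $L^1(\mathcal M)$, and they are bounded in $L^2(\mathcal M)$. Hence $H$ and $j$ converge. The norm and $I$ are lower semicontinuous, so (5.3) and (5.4) pass to the limit.

For (5.5), Gaussian integration by parts gives
$$
j=\int F\,\nabla_w\log h\,dw,\qquad \Pi=\int F\,w\otimes\nabla_w\log h\,dw .
$$
When (5.1) starts from $\mathcal M$, the velocity is a standard Gaussian plus a term bounded by $3\Lambda^{3/2}$. Thus $\int|w|^2dF_t\le R^2$, and (5.5) follows from the Cauchy–Schwarz inequality. ∎

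Since $g_t=S_{0,t}g_0$, Lemma 5.1 gives
$$
\|g_t-F_t\|_*\le Ce^{-\lambda_0t}.\tag{5.6}
$$
All denominators in $\mathcal B$ are at least $1$. Hence $\mathcal B$ is Lipschitz from $\|\cdot\|_*$ to $L^\infty$ on probability measures with first moment at most $2R$. Therefore
$$
\beta=Tu-c+r,\qquad c:=\int Tu\,dp_{F_t},\qquad \|r_t\|_\infty\le Ce^{-\lambda_0t}.\tag{5.7}
$$
As $|Tu|\le\Lambda\|j\|_{L^1}$, we also have
$$
\|\beta_t\|_\infty^2\le8\Lambda^2I(t)+Ce^{-2\lambda_0t}.\tag{5.8}
$$

### 5.3. A criterion for relaxation

**Lemma 5.3.** *Suppose that, in one of the two frames, there are $C_0,\lambda_1>0$ such that every solution satisfies*
$$
\int_t^\infty\|\beta_s\|_\infty^2ds\le C_0\big(\|h_t-1\|^2+e^{-\lambda_1t}\big),\qquad t\ge0.\tag{5.9}
$$
*Then (2.1) relaxes unconditionally.*

*Proof.* Taking $t=0$ shows that the exponential factor in (5.3) is bounded. Put
$$
a_n:=\|h_{nT_*}-1\|^2,\qquad b_n:=\int_{nT_*}^{(n+1)T_*}\|\beta\|_\infty^2 .
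$$
Proposition 2.1 and (5.3) give $a_{n+1}\le\frac12a_n+Cb_n$. Hence $s_n:=\sum_{k\ge n}a_k$ is finite. Summing the recursion and using (5.9), we find $C_1>1$ such that
$$
s_n\le2a_n+2C\sum_{k\ge n}b_k\le C_1\big(a_n+e^{-\lambda_1nT_*}\big).
$$
Thus $s_0\le C_1$ and
$$
s_{n+1}=s_n-a_n\le(1-C_1^{-1})s_n+e^{-\lambda_1nT_*}.
$$
So $a_n$ decays exponentially, and so does $b_n$ by (5.9). Using (5.3) between the times $nT_*$, we get $\|h_t-1\|\le Ce^{-\lambda t}$.

By (5.6) and the Cauchy–Schwarz inequality, $\|g_t-\mathcal M\|_*\le Ce^{-\lambda t}$, after decreasing $\lambda$. Since $\mathcal M$ has zero current,
$$
|m'|\le\|\bar v_{g_t}\|_\infty\le\Lambda\|g_t-\mathcal M\|_* .
$$
Hence $m(t)$ converges exponentially to some $v_\infty$. Finally, $\mu_t$ is obtained from $g_t$ by a translation in space and a shift by $m(t)$ in velocity. The translation leaves $\mathcal M$ invariant, so the estimate of Definition 3.1 follows. ∎

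## 6. Relaxation estimates

### 6.1. Proof of Theorem 3.1

We work in frame I. Let $\pi:=(\phi*\rho)\rho\,dy$, so that $\rho\le\pi\le\Lambda\rho$ and $c$ is the $\pi$-average of $Tu$. For vector fields $f,f'$,
$$
\langle f,Tf'\rangle_\pi=\iint\phi(y-y')f(y)\cdot f'(y')\rho(y)\rho(y')\,dy\,dy' .
$$
Thus the Markov operator $T$ is self-adjoint on $L^2(\pi)$. This reversibility is well known for MT dynamics; compare [7, 9]. Positive definiteness of $\phi$ gives in addition $0\le T\le1$.

**Lemma 6.1.** *Let $\mathcal D:=\int\rho|Tu-c|^2dy$. For almost every $t$,*
$$
\mathcal E'\le-\Lambda^{-1}\mathcal D+\varepsilon LR\,I+\Lambda\|r\|_\infty\sqrt I.\tag{6.1}
$$

*Proof.* The moments of $F$ satisfy
$$
\partial_t\rho+\varepsilon\operatorname{div}j=0,\qquad \partial_tj+\varepsilon\nabla\rho+\varepsilon\operatorname{div}\Pi=\rho(\beta-u).
$$
They are locally bounded in time with values in $L^2(\mathbb T^d)$, and $|\hat\phi(k)|\le C/(1+|k|)$. We may therefore differentiate the Fourier series of $\mathcal E$ term by term:
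$$
\mathcal E'=\varepsilon\int\big(j\cdot\nabla\phi*\rho+\rho\operatorname{div}(\phi*j)\big)dy+\varepsilon\int\nabla(\phi*j):\Pi\,dy+\langle Tu,\beta-u\rangle_\pi .
$$

- **The acoustic term.** The first integral vanishes because $\nabla\phi$ is odd.

- **The stress term.** The operator norm of $\nabla(\phi*j)$ is at most $L\|j\|_{L^1}\le L\sqrt I$. By (5.5), the second term is at most $\varepsilon LR\,I$.

- **The alignment term.** By (5.7),
$$
\langle Tu,\beta-u\rangle_\pi=-\langle u,T(1-T)u\rangle_\pi-\pi(\mathbb T^d)|c|^2+\langle Tu,r\rangle_\pi .
$$
The last term equals $\int\rho\,(\phi*j)\cdot r\,dy$, which is at most $\Lambda\|r\|_\infty\sqrt I$.

It remains to bound $\langle u,T(1-T)u\rangle_\pi$ from below. Since $T(1-T)^2\ge0$, we have $T(1-T)\ge T^2(1-T)$. Writing $f:=Tu$ and using $\phi\ge1$,
$$
\begin{aligned}
\langle u,T(1-T)u\rangle_\pi&\ge\langle f,(1-T)f\rangle_\pi\\
&=\frac12\iint\phi(y-y')|f(y)-f(y')|^2\rho(y)\rho(y')\,dy\,dy'\\
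&\ge\min_{a\in\mathbb R^d}\int\rho|f-a|^2dy .
\end{aligned}
$$
On the other hand,
$$
\mathcal D\le\int|f-c|^2d\pi=\min_a\int|f-a|^2d\pi\le\Lambda\min_a\int\rho|f-a|^2dy .
$$
Together these estimates give (6.1). ∎

By (5.5) and (5.7),
$$
\int\beta\cdot j\,dy\le\tfrac12\mathcal D+\tfrac12I+\|r\|_\infty\sqrt I .
$$
Set $\mathcal L:=H+\frac\Lambda2\mathcal E$. When we add (5.4) to $\frac\Lambda2$ times the time integral of (6.1), the terms $\mathcal D$ cancel:
$$
\mathcal L(t')+\frac{1-\varepsilon L\Lambda R}{2}\int_t^{t'}I\le\mathcal L(t)+\Big(1+\frac{\Lambda^2}2\Big)\int_t^{t'}\|r\|_\infty\sqrt I .
$$
The coefficient on the left is positive by assumption.

We have $\mathcal L\ge0$, because $\phi$ is positive definite. We also have $H\le\|h-1\|^2$ and
$$
\mathcal E\le\tfrac\Lambda2\big(\|\rho-1\|_{L^1}^2+\|j\|^2_{L^1}\big)\le\tfrac\Lambda2\|h-1\|^2 .
$$
Young's inequality and (5.7) now yield
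$$
\int_t^\infty I\le C\big(\|h_t-1\|^2+e^{-2\lambda_0t}\big).\tag{6.2}
$$
With (5.8), this is (5.9), and Lemma 5.3 completes the proof. ∎

### 6.2. Proof of Theorem 3.2(1)

We work in frame II. In this subsection, $C$ and $c_0$ depend only on $d$. Put $\phi_0:=\phi-\int\phi$. Since $\mathbb EW_t=0$ and the denominator of $\bar v$ is at least $1$,
$$
\|\beta_t\|_\infty\le2\sup_x\big|\mathbb E[\phi_0(x-Y_t)W_t]\big|.\tag{6.3}
$$
We estimate the right-hand side by comparison with the case $\beta=0$.

**Step A** (The free evolution). For $\beta=0$, the solution of (5.1) from $(y,w)$ at time $\tau$ is
$$
\big(y+\varepsilon aw+\varepsilon\zeta,\ e^{-\tau}w+\xi\big),\qquad a:=1-e^{-\tau}.
$$
Here $(\zeta,\xi)$ is centered Gaussian, with
$$
\mathbb E[\zeta\otimes\xi]=a^2\,\mathrm{Id},\qquad \mathbb E[\zeta\otimes\zeta]=\ell^2\,\mathrm{Id},\qquad \ell^2:=2\int_0^\tau(1-e^{-s})^2ds\ge c_0\min\{\tau^3,\tau\}.
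$$
Fix $x$ and a unit vector $\mathbf e$. Let $G_\tau(y,w)$ be the expectation of $\phi_0(x-Y_\tau)\,\mathbf e\cdot W_\tau$ for this free process, and let $\Psi_\tau(y):=\mathbb E\phi_0(x-y-\varepsilon\zeta)$. Gaussian integration by parts gives
$$
G_\tau(y,w)=e^{-\tau}(\mathbf e\cdot w)\Psi_\tau(y+\varepsilon aw)+\varepsilon a^2\,\mathbf e\cdot\nabla\Psi_\tau(y+\varepsilon aw).
$$
Because $\phi_0$ has mean zero,
$$
\|\nabla^k\Psi_\tau\|_\infty\le C\Lambda(\varepsilon\ell)^{-k}e^{-\varepsilon^2\ell^2},\qquad k=0,1,2 .
$$
For $\varepsilon\ell\le1$ this follows by differentiating the Gaussian kernel, and for $\varepsilon\ell\ge1$ from the Fourier series.

Set $E(\tau):=\exp(-c_0\varepsilon^2\min\{\tau^3,\tau\})$. Since $a^2/\ell\le C$, $a^3/\ell^2\le C$ and $a/\ell\le C\tau^{-1/2}$, we obtain
$$
|G_\tau|\le C\Lambda(1+|w|)E(\tau),\qquad |\nabla_wG_\tau|\le C\Lambda(1+|w|)(1+\tau^{-1/2})E(\tau).
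$$

**Step B** (A Volterra inequality). Apply Itô's formula to $G_{t-s}(Y_s,W_s)$ for $s<t$, and let $s\uparrow t$. This gives
$$
\mathbb E[\phi_0(x-Y_t)\,\mathbf e\cdot W_t]=\mathbb EG_t(Y_0,W_0)+\int_0^t\mathbb E\big[\beta_s(Y_s)\cdot\nabla_wG_{t-s}(Y_s,W_s)\big]ds .
$$
By (5.2) and (6.3),
$$
\|\beta_t\|_\infty\le C\Lambda R\Big(E(t)+\int_0^t(1+\tau^{-1/2})E(\tau)\|\beta_{t-\tau}\|_\infty d\tau\Big).
$$
If $c_0\varepsilon^2\ge2$, then $e^tE(t)\le e$ and
$$
\int_0^\infty(1+\tau^{-1/2})E(\tau)e^\tau d\tau\le C\varepsilon^{-1/3}.
$$
Let $N(t):=\sup_{s\le t}e^s\|\beta_s\|_\infty$, which is finite by (5.2). We have shown that
$$
N(t)\le C\Lambda R\big(1+\varepsilon^{-1/3}N(t)\big).
$$
For $\varepsilon\ge C_d(\Lambda R)^3$ with $C_d$ large, the last term is absorbed. Thus $\|\beta_t\|_\infty\le C\Lambda Re^{-t}$, and (5.9) holds. ∎

### 6.3. Proof of Theorem 3.2(2)

We again use frame II. By (5.6), the mean velocity $\bar u:=\int j\,dy$ of $F_t$ satisfies $|\bar u|\le Ce^{-\lambda_0t}$.

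For fixed $y$, the function $k:=\phi(y-\cdot)/(\phi*\rho)(y)$ has $\rho$-mean $1$. It takes values in an interval $[\alpha,\Lambda\alpha]$ with $\alpha>0$. Integrating $(\Lambda\alpha-k)(k-\alpha)\ge0$ gives
$$
\int(k-1)^2\rho\le(\Lambda\alpha-1)(1-\alpha)\le\frac{(\Lambda-1)^2}{4\Lambda}=:q^2 .
$$
The assumption $\Lambda<3+2\sqrt2$ means exactly that $q<1$.

Since $Tu(y)-\bar u=\int(k-1)u\rho$, both $\|Tu-\bar u\|_\infty$ and $|c-\bar u|$ are at most $q\sqrt I$. By (5.7),
$$
\int\beta\cdot j=\int(Tu-\bar u)\cdot j-(c-\bar u)\cdot\bar u+\int r\cdot j\le qI+Ce^{-\lambda_0t}\sqrt I .
$$
Inserting this in (5.4) gives (6.2). We conclude by (5.8) and Lemma 5.3. ∎

### 6.4. Proof of Proposition 3.2

By Galilean invariance, we may assume that the solution $\mu$ is stationary. By Girsanov's theorem, its spatial marginal has a density $\varrho$. Its current is a constant $J$, because $d=1$. Hence its alignment field is
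$$
b=\frac{J\bar\phi}{\phi*\varrho},\qquad \bar\phi:=\int\phi .
$$
The proofs of Lemmas 5.1 and 5.2 apply to $\beta=b$, with $R$ replaced by $1+\|b\|_\infty$. In particular, $\|F_t-\mu\|_*\to0$.

By (5.5), $I\ge\int(2fj-f^2\rho)$ for every bounded function $f$. Divide (5.4), with $s=0$, by $t$ and let $t\to\infty$:
$$
\int(2fJ-f^2\varrho)\,dx\le J\int b\,dx .
$$
Take $f=J/\max\{\varrho,\delta\}$ and let $\delta\to0$. We obtain
$$
J^2\int\frac{dx}\varrho\le J^2\int\frac{\bar\phi\,dx}{\phi*\varrho}.
$$
If $J\ne0$, then $1/\varrho$ is integrable. Jensen's inequality gives the reverse inequality, which is strict unless $\varrho$ is constant. So $J=0$ or $\varrho=1$, and in both cases $b$ is constant. Then $\mathcal M_b$ is stationary for the same linear equation as $\mu$, and Lemma 5.1 gives $\mu=\mathcal M_b$. ∎

## 7. Conclusion

For positive Lipschitz kernels on the torus, every solution of the FPMT model with a finite first velocity moment enters a bounded regime independent of its initial datum. It then relaxes exponentially under strong coupling if the kernel is positive definite, under weak coupling for any such kernel, and for all parameters if $\Lambda<3+2\sqrt2$.

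These results do not settle relaxation in every case. For $\Lambda\ge3+2\sqrt2$, we have not treated the values of $\sigma/\kappa^3$ between the two thresholds, nor strong coupling without positive definiteness. In these cases we have only Propositions 3.1 and 3.2. Compactly supported kernels, for which the common mass can vanish, also remain open.
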